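\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\de}{\partial}
\newcommand{\debar}{{\overline{\partial}}}
\newcommand{\contr}{\mathbin{\lrcorner}}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\title{A short proof of the cohomological constraint on deformations of
compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Manetti, the action of $H^*(X,T_X)$ on the cohomology of a
compact K\"ahler manifold $X$ lifts to an $L_\infty$-morphism, determined by
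the metric, from the Kodaira--Spencer algebra to an abelian differential
graded Lie algebra. We give a short proof, in which all the $L_\infty$
relations follow at once from the Leibniz rule applied to one linear equation.
\end{abstract}

\section*{Introduction}

This note contains a short proof of the main theorem of Manetti's
paper~\cite{M1}, which explains by means of an $L_\infty$-morphism why the
obstructions to deforming a compact K\"ahler manifold act trivially on its
cohomology.

Throughout, $X$ is a compact K\"ahler manifold,
$KS_X=\bigoplus_p\Gamma(X,\sA^{0,p}(T_X))$ is its Kodaira--Spencer
differential graded Lie algebra (DGLA), and $M_X=\End^*(H^*(X,\C))$.
Through the Hodge decomposition, cup product followed by contraction defines
maps
\[
\theta_p\colon H^p(X,T_X)\to
\bigoplus_{r,s}\Hom\bigl(H^r(\Omega_X^s),H^{r+p}(\Omega_X^{s-1})\bigr)
\subset M_X^{p-1}.
\]
Together they form a map $\theta\colon H^*(KS_X)\to M_X[-1]$ of degree $0$.

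\begin{bigthm}[Manetti]\label{thmA}
Give $M_X[-1]$ the zero differential and the zero bracket. Each K\"ahler
metric on $X$ canonically determines an $L_\infty$-morphism from $KS_X$ to
$M_X[-1]$ whose linear term induces $\theta$ in cohomology.
\end{bigthm}

Its best known consequence is due to Clemens~\cite{Cl} and Ran~\cite{Ran}.

\begin{bigcor}\label{corB}
Every obstruction to deformations of $X$ lies in the kernel of $\theta_2$.
\end{bigcor}

The original proof of Theorem~\ref{thmA}, also found in~\cite{M2}, writes
down the $m$-th component of the morphism and verifies the $m$-th $L_\infty$
relation. It needs auxiliary operators on tensor powers, a signed
cancellation along a word of $m$ contractions, and two symmetrization
identities relating permutations to unshuffles. Later work is homotopical.
Contraction maps $KS_X$ to a DGLA of operators from $\ker\de$ to
$\operatorname{coker}\de$ \cite{M3}, or to a homotopy fibre
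\cite{FM1,FM2,FMa}, and this target is quasi-isomorphic to an abelian DGLA. To
reach a morphism determined by the metric, with values in cohomology, one must
then invert a quasi-isomorphism; for the period map this is done by homotopy
transfer in~\cite{BM}. For versions of Corollary~\ref{corB} beyond the
K\"ahler case see \cite[Corollary 8.8.4]{M4} and~\cite{WX}.

Here we treat the whole contraction map as a single element $x$ of an
associative algebra with a derivation $D$. We solve $u=h+\tau xu$, where $h$ is
the harmonic projector and $\tau=G\debar^*\de$, with $G$ the Green operator.
Theorem~\ref{thmA} follows if the harmonic part of $D(xu)$ vanishes. We prove
the stronger statement that $D(xu)$ is $\de$-exact:
\[
D(xu)=\tfrac12\,\de\,x^2u .
\]
This is easier to prove, because $\tau$ kills $\de$-exact forms, so that an
exact error of one order contributes nothing to the next. We never compute
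with more than two elements of $KS_X$, and we use no auxiliary DGLA, homotopy
transfer or perturbation lemma.

The ingredients have the following sources. The operator $\tau$ and the
resulting morphism are those of~\cite{M1}, and we check the Cartan formulas on
generators as is done there. Fiorenza and Martinengo \cite[Section 4]{FMa}
read these formulas in a convolution Lie algebra. With an integrable Beltrami
differential in place of $x$, the equation for $u$ is the known one for
extending forms along a deformation; see \cite[Section 2]{BM}, \cite{LZ}
and~\cite{LS}. Showing that an error vanishes because it solves a homogeneous
linear equation is a device from Kuranishi theory, also used in~\cite{LZ}. Our
contribution is to apply this equation to $x$ itself and to obtain the
$L_\infty$ relations from the identity displayed above.

\subsection*{Notation}

Vector spaces are complex, $\bar v$ is the degree of a homogeneous element
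$v$, and $V[k]^i=V^{i+k}$. In a graded associative algebra $[\ ,\ ]$ is the
graded commutator. We write $\sA^{p,q}$ for the sheaf of smooth $(p,q)$-forms
and $N=\End^*(\Gamma(X,\sA^{*,*}))$ for the algebra of linear operators on
global forms, graded by total degree. Juxtaposition of operators always means
their product; in particular $\de x$ is a product and not a derivative of $x$.

\section{$L_\infty$-morphisms and convolution}

We use the sign conventions of~\cite{M1} and refer to \cite{LM,M2} for the
standard definitions recalled here. Put $L=KS_X[1]$; from now on degrees are
taken in $L$. Set $da=\debar a$ and $Q(a\odot b)=(-1)^{\bar a}[a,b]$.

Let $S=\bigoplus_{m\ge0}\bigodot^mL$ be the graded symmetric coalgebra with
the unshuffle coproduct $\Delta$, and call $m$ the \emph{weight}. For example,
\[
\Delta(a\odot b)=(a\odot b)\otimes1+a\otimes b
+(-1)^{\bar a\bar b}\,b\otimes a+1\otimes(a\odot b).
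\]
The codifferential $\delta$ is the coderivation of degree $1$ of $S$ with
components $d$ and $Q$. It sends weight $m$ into weights $m$ and $m-1$, and
\[
\delta1=0,\qquad \delta a=da,\qquad
\delta(a\odot b)=da\odot b+(-1)^{\bar a}a\odot db+Q(a\odot b).
\]
An $L_\infty$-morphism is a morphism of the associated differential graded
symmetric coalgebras. Since $M_X[-1]$ has zero differential and bracket, an
$L_\infty$-morphism $KS_X\to M_X[-1]$ is the same as a linear map of degree $0$
\begin{equation}\label{def}
F\colon S\to M_X\qquad\text{with}\qquad F(1)=0,\quad F\circ\delta=0 .
\end{equation}
Its linear term is the restriction of $F$ to $L$.

The space $R=\Hom^*(S,N)$ is a graded associative algebra under convolution:
\[
(fg)(c)=\sum(-1)^{\bar g\,\overline{c'}}f(c')\,g(c''),
\qquad\text{where }\Delta c=\sum c'\otimes c''.
\]
We say that $f$ has weight $m$ if it vanishes on all other weights of $S$.
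Weights add under multiplication. Evaluation at $1$ identifies the subalgebra
of weight $0$ with $N$, and $[P,f](c)=[P,f(c)]$ for $P\in N$ and $f\in R$.

For $f\in R$ of degree $0$ define
\[
Df=[\debar,f]-f\circ\delta .
\]
If $f\in N$ then $f\circ\delta=0$, so $Df=[\debar,f]$. For $f,g\in R$ of degree
$0$ we have the Leibniz rule
\begin{equation}\label{leibniz}
D(fg)=(Df)\,g+f\,(Dg).
\end{equation}
Indeed, $[\debar,-]$ is an inner derivation of $R$, and the coderivation
identity $\Delta\delta=(\delta\otimes1+1\otimes\delta)\Delta$ gives
$(fg)\circ\delta=(f\circ\delta)g+f(g\circ\delta)$.

\section{Proof of Theorem~\ref{thmA}}

In local holomorphic coordinates write $a\in L$ as
$a=\sum_k a^k\,\de/\de z_k$, where the $a^k$ are $(0,\bar a+1)$-forms.
Contraction with $a$ is the derivation of degree $\bar a$ of $\sA^{*,*}$ given
by
\[
\h a(\eta)=\sum_k a^k\wedge\Bigl(\frac{\de}{\de z_k}\contr\eta\Bigr).
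\]
Since $\h a(\de b^k)=\sum_ja^j\wedge\de b^k/\de z_j$, the coordinate definition
of the bracket of $KS_X$ is
$[a,b]^k=\h a(\de b^k)-(-1)^{(\bar a+1)(\bar b+1)}\,\h b(\de a^k)$. Thus
\begin{equation}\label{coord}
(da)^k=\debar a^k,\qquad
Q(a\odot b)^k=(-1)^{\bar a}\,\h a(\de b^k)
+(-1)^{\bar a\bar b+\bar b}\,\h b(\de a^k).
\end{equation}

Let $x\in R$ be the element of degree $0$ and weight $1$ defined by
$x(a)=\h a$. The Cartan formulas amount to one equation for $x$.

\begin{lem}\label{cartan}
In $R$ we have $Dx+x\,\de\,x=\frac12(\de\,x^2+x^2\de)$.
\end{lem}

\begin{proof}
Put $l=[\de,x]$ and $l_a=l(a)=[\de,\h a]$. Since
$[l,x]=\de x^2-2x\de x+x^2\de$, we must show that $2Dx=[l,x]$.

A derivation of $\sA^{*,*}$ that lowers the holomorphic degree by one kills
$\sA^{0,*}$, so it is determined by its values on the $dz_k$. By
\eqref{coord},
\begin{align*}
[\debar,\h a](dz_k)&=\debar a^k=(da)^k,\\
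[l_a,\h b](dz_k)&=l_a(b^k)-(-1)^{(\bar a+1)\bar b}\,\h b\bigl(l_a(dz_k)\bigr)\\
&=-(-1)^{\bar a}\,\h a(\de b^k)-(-1)^{\bar a\bar b+\bar b}\,\h b(\de a^k)
=-Q(a\odot b)^k .
\end{align*}
Hence $[\debar,\h a]=x(da)$ and $[l_a,\h b]=-x(Q(a\odot b))$. The first
equality says that $Dx$ vanishes on $L$. So $Dx$ has weight $2$, as does
$[l,x]$. The second equality gives
\begin{align*}
[l,x](a\odot b)
&=l_a\h b+(-1)^{\bar a\bar b}\,l_b\h a
-(-1)^{\bar a}\,\h a\,l_b-(-1)^{\bar a\bar b+\bar b}\,\h b\,l_a\\
&=[l_a,\h b]+(-1)^{\bar a\bar b}[l_b,\h a]
=-2x(Q(a\odot b))=2(Dx)(a\odot b).\qedhere
\end{align*}
\end{proof}

Now choose a K\"ahler metric. Let $\debar^*,G,h\in N$ be the adjoint of
$\debar$, the Green operator of the $\debar$-Laplacian and the harmonic
projector. We identify $M_X$ with $hNh$, the space of endomorphisms of the
harmonic forms. From Hodge theory and the K\"ahler identities
\cite[Chapter 0, \S\S6--7]{GH} we need the following facts: $G$ commutes with
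$\de$ and $\debar$, and
\[
G[\debar,\debar^*]=1-h,\qquad [\de,\debar^*]=0,\qquad
h\de=\de h=h\debar=\debar h=0 .
\]
The operator $\tau=G\debar^*\de=-\de G\debar^*$ has degree $0$, and
$[\debar,\tau]=G[\debar,\debar^*]\de=\de$. Therefore
\begin{equation}\label{hodge}
Dh=0,\qquad D\tau=\de,\qquad h\de=\de h=\tau\de=\de\tau=0 .
\end{equation}
Define $u=\sum_{m\ge0}(\tau x)^mh$. The $m$-th term has weight $m$, so $u$ is a
well defined element of degree $0$ of $R$. It satisfies $u=uh$ and
\begin{equation}\label{fixed}
u=h+\tau xu .
\end{equation}

\begin{thm}\label{main}
We have $D(xu)=\frac12\,\de\,x^2u$. Consequently $F=hxu$ is an
$L_\infty$-morphism from $KS_X$ to $M_X[-1]$.
\end{thm}

\begin{proof}
By \eqref{leibniz} and \eqref{hodge}, equation \eqref{fixed} gives
\[
\de u=0,\qquad Du=\de xu+\tau D(xu).
\]
The Leibniz rule and Lemma~\ref{cartan} then give
\[
D(xu)=(Dx+x\de x)\,u+x\tau D(xu)=\tfrac12\,\de x^2u+x\tau D(xu).
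\]
Since $\tau\de=0$, the difference $w=D(xu)-\frac12\de x^2u$ satisfies
$w=x\tau w$. For every $m$, therefore, $w=(x\tau)^mw$ vanishes in weights less
than $m$. So $w=0$.

The map $F=hxu$ has degree $0$, vanishes at $1$ and takes values in $hNh=M_X$.
In particular $[\debar,F]=0$, and
\[
-F\circ\delta=DF=h\,D(xu)=\tfrac12\,h\de x^2u=0 .
\]
This is condition \eqref{def}.
\end{proof}

The linear term of $F$ is $a\mapsto h\h ah$. If $da=0$ and $\omega$ is
harmonic, then $\h a(\omega)$ is a Dolbeault representative of
$\theta([a])[\omega]$, and $h\h a(\omega)$ is the harmonic representative of
the same class. So $F$ lifts $\theta$. The metric was the only choice made,
and the proof of Theorem~\ref{thmA} is complete.

\begin{rem}
The part of weight $m$ of $F$ is $hx(\tau x)^{m-1}h$. Writing out the
convolution product, with $\epsilon(\sigma)$ the Koszul sign of a permutation
$\sigma$ of $\{1,\dots,m\}$, we find
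\[
F(a_1\odot\cdots\odot a_m)=\sum_{\sigma}\epsilon(\sigma)\,
h\,\h{a_{\sigma(1)}}\,\tau\,\h{a_{\sigma(2)}}\,\tau\cdots
\tau\,\h{a_{\sigma(m)}}\,h .
\]
This is the morphism constructed in \cite[Section 2]{M1}. Hence
Theorem~\ref{main} also proves the explicit form of Theorem~\ref{thmA} given
there, and all the applications in \cite{M1} follow unchanged.
\end{rem}

\section{Application to obstructions}

For completeness we give the standard deduction of Corollary~\ref{corB}.
Let $B$ be a local Artinian $\C$-algebra with residue field $\C$ and maximal
ideal $\mathfrak m_B$. The deformations of $X$ over $B$ correspond to the gauge
classes of elements $b\in L^0\otimes\mathfrak m_B$ such that
$db+\frac12Q(b\odot b)=0$. Let $0\to J\to A\to B\to0$ be a small extension, so
that $\mathfrak m_AJ=0$, and lift $b$ to $a\in L^0\otimes\mathfrak m_A$. Then
\[
r=da+\tfrac12Q(a\odot a)\in L^1\otimes J
\]
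is a cocycle, and its class in $H^2(X,T_X)\otimes J$ is the obstruction to
extending the deformation over $A$; see \cite{GM,M2}.

\begin{proof}[Proof of Corollary~\ref{corB}]
Extend $\delta$ and $F$ by $A$-linearity and consider the finite sum
$e^a=\sum_m a^{\odot m}/m!\in S\otimes A$. By the definition of $\delta$ we
have $\delta(e^a)=r\odot e^a$, and this equals $r$ because
$\mathfrak m_AJ=0$. Hence
$(\theta_2\otimes\mathrm{id}_J)[r]=F(r)=F(\delta(e^a))=0$.
\end{proof}

\end{document}
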